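\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\phat}{\hat p}
\newcommand{\Bin}{\operatorname{Bin}}
\renewcommand{\Pr}{\operatorname{Pr}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}

\title{Good--Turing for neighborhoods: a short proof\\ of the sharp leave-one-out risk bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Draw $n$ independent points from an unknown distribution on a countable set in which every value has an
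arbitrary fixed neighborhood. The mass covered by the neighborhoods of the values seen exactly $k$ times
has a leave-one-out estimator that generalizes the Good--Turing estimator. Yi recently proved that its
mean squared error is $O(k/n)$ and, by a second and longer argument, that the worst case lies between
$g/9$ and $53\,g$, where $g=(k/n)/\sqrt{1+k(1-k/n)}$. We derive both upper bounds from one inequality
with a short proof: the mean squared error is at most $1/(2n)+10(k+1)\omega/n$, where $\omega$ is the
expected fraction of sample points whose value occurs $k$, $k+1$ or $k+2$ times. The new step is to rank
the two points of a covariance term by count and then by mass. Only the effect of the lower-ranked point
has to be estimated, and this estimate carries no logarithm. One construction gives the lower bound for
all $k<n$. The constants $1/9$ and $53$ improve to $2/9$ and $41$.
\end{abstract}

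\section{Introduction}\label{sec:intro}

How likely is the next observation to resemble a value that has appeared exactly $k$ times so far? Let
$S=(x_1,\dots,x_n)$ be an i.i.d.\ sample from a distribution $D$ on a countable set $\cX$, and let
$N(x)\subseteq\cX$ be the set of points that are deemed to resemble $x$. If $G_k(S)$ is the union of the
sets $N(x)$ over the values $x$ that appear $k$ times in $S$, the question asks for
$\theta(S)=D(G_k(S))$. One can estimate this number by testing each sample point against the sample
$S^{-i}$ formed by the others:
\[
\phat(S)=\frac1n\sum_{i=1}^n\1\{x_i\in G_k(S^{-i})\}.
\]
When $N(x)=\{x\}$ this is the estimator of \citet{good1953}. General neighborhoods are harder, because
they overlap and because one more observation can either enlarge or shrink $G_k(S)$.

\citet{feldman2026} showed by deletion stability that the mean squared error of $\phat$ is
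$O((k+\log n)/n)$, and asked whether the logarithm can be removed. \citet[Theorem~1]{yi2026} removed it.
A second, finer analysis in the same paper (Theorem~5 there) identifies the worst-case order as
\[
g(n,k)=\frac{k/n}{\sqrt{1+k(1-k/n)}},
\]
which is of order $\sqrt k/n$ for $k\le n/2$. This note gives a simpler proof of both theorems.

\paragraph{Results.}
Theorem~\ref{thm:risk} bounds the mean squared error by $1/(2n)+10(k+1)\omega/n$ for every $D$ and $N$,
where $\omega$ is the probability that the value $x_1$ occurs $k$, $k+1$ or $k+2$ times in $S$. Using
only $\omega\le1$, it recovers Yi's log-free bound, including the explicit constant. Bounding $\omega$
by three binomial point probabilities gives the upper half of Theorem~\ref{thm:sharp}, which places the
worst-case risk between $\frac29g(n,k)$ and $41\,g(n,k)$. The only outside result we use is Stirling's
formula.

\paragraph{The idea.}
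Following Yi, we split the error into a centered average and a shift. Most of the work in that paper
goes into the covariance of two terms of the average. This covariance is the mean of a product: the
centered effect of a sample point $Y$ on the coverage of another sample point $X$, times the centered
effect of $X$ on the coverage of $Y$. Yi expands the product and estimates the pieces separately. We
leave it unexpanded. By symmetry we may assume that $Y$ ranks no higher than $X$, where values are
compared by their count in the rest of the sample and then by their mass. We bound the effect of $X$
by the indicator that its count is $k-1$ or $k$.

It remains to ask how likely $Y$ is to change the coverage of one given point. To switch coverage on,
$Y$ must be one of the $k$ copies of a single value, which costs $k/(n-1)$. To switch it off, $Y$ must
hit one prescribed value. That value could be heavy, and this is where the logarithm in the stability
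bound comes from. The ranking makes it no heavier than $X$, so hitting it is no more likely than the
collision $Y=X$, which costs $(k+1)/(n-1)$. The condition on the count of $X$ survives both estimates
and produces the factor $\omega$. The sharp order therefore needs no second analysis.

\paragraph{What is not claimed.}
The rates are Yi's. Our contribution is the proof, together with somewhat better constants that we have
not tried to optimize. Several steps are adapted from \citet{yi2026}; they are proved again here and
credited in Section~\ref{sec:related}. We do not revisit that paper's results on the stability
coefficient or on minimax risk.

Section~\ref{sec:setting} gives the definitions and statements, Sections~\ref{sec:risk}
and~\ref{sec:sharp} prove them, and Section~\ref{sec:related} compares the argument with earlier ones.

\section{Setting and main results}\label{sec:setting}

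\subsection{Setting}

Let $D$ be a distribution on a countable set $\cX$. Put $p_x=D(\{x\})$, and $Df=\sum_xp_xf(x)$ for
bounded $f$. The map $N\colon\cX\to2^\cX$ is fixed and arbitrary, and $k\ge1$ is an integer. For a finite
sample or multiset $Q$, let $C_x(Q)$ be the number of copies of $x$ in $Q$, let $Q+y$ be $Q$ with a copy
of $y$ added, and set
\[
G_k(Q)=\bigcup_{x:\,C_x(Q)=k}N(x),\qquad f_Q=\1_{G_k(Q)}.
\]
The sample $S=(x_1,\dots,x_n)$ has law $D^n$, and $S^{-i}$ is $S$ without its $i$th point.

\begin{definition}[Target, estimator, risk]
We write
\[
\theta(S)=Df_S,\qquad \phat(S)=\frac1n\sum_{i=1}^nf_{S^{-i}}(x_i),\qquad
R_{n,k}(D,N)=\E\bigl(\phat(S)-\theta(S)\bigr)^2.
\]
\end{definition}

The risk never exceeds one. If $k>n$, then $\phat=\theta=0$. Our bound is stated in terms of
\[
q_j=\Pr\{C_{x_1}(S)=j\},\qquad \omega=q_k+q_{k+1}+q_{k+2}\le1 .
\]

\paragraph{Known bounds.}
Let $n\ge2$. Theorems~5.1 and~5.7 of \citet{feldman2026} give $R_{n,k}\le1/(2n)+3\gamma$ with a
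deletion-stability coefficient $\gamma\le(3k+2\ln n+2)/n$. For $1\le k\le n$, Theorem~1 of
\citet{yi2026} gives
\[
R_{n,k}(D,N)\le B_{n,k}:=\frac1n\Bigl(\sqrt{6k+\tfrac94}+\sqrt{2k+2+\tfrac{k^2}n}\Bigr)^2\le\frac{53k}{2n},
\]
and Theorem~5 of that paper is Theorem~\ref{thm:sharp} below with the constants $1/9$ and $53$. None of
these results is used in our proofs.

\subsection{Main results}

\begin{theorem}[Log-free risk]\label{thm:risk}
Let $n\ge2$ and $1\le k\le n$. For all $\cX$, $D$ and $N$,
\begin{equation}\label{eq:main}
R_{n,k}(D,N)\le\frac1n\Bigl(\sqrt{\tfrac14+4(k+1)\omega}+\sqrt{(k+1)\omega}\Bigr)^2
\le\frac1{2n}+\frac{10(k+1)}{n}\,\omega .
\end{equation}
In particular, $R_{n,k}(D,N)\le B_{n,k}$ and $R_{n,k}(D,N)\le41k/(2n)$.
\end{theorem}

\begin{theorem}[Sharp frequency dependence]\label{thm:sharp}
Let $1\le k\le n$ and $N_{\mathrm{id}}(x)=\{x\}$. With $\cX$ ranging over countable sets,
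\[
\frac29\,g(n,k)\le\sup_{\cX,D}R_{n,k}(D,N_{\mathrm{id}})\le\sup_{\cX,D,N}R_{n,k}(D,N)
\le\min\{1,\,41\,g(n,k)\}.
\]
Both suprema are therefore $\Theta(\sqrt k/n)$ for $1\le k\le n/2$.
\end{theorem}

\section{Proof of Theorem~\ref{thm:risk}}\label{sec:risk}

Write $\phat-\theta=U+V$, where
\[
U=\frac1n\sum_{i=1}^nA_i,\qquad A_i=f_{S^{-i}}(x_i)-Df_{S^{-i}},\qquad
V=\frac1n\sum_{i=1}^nD(f_{S^{-i}}-f_S).
\]
We single out two points by putting $X=x_1$, $Y=x_2$ and $T=(x_3,\dots,x_n)$. Thus $T$, $X$ and $Y$ are
independent, and $S^{-1}=T+Y$ and $S^{-2}=T+X$ as multisets.

\subsection{Witnesses and collisions}

Call $y$ a \emph{witness} for $z$ in $Q$ if $C_y(Q)=k$ and $z\in N(y)$. Then $f_Q(z)=1$ exactly when $z$
has a witness in $Q$. Adding a copy of $y$ changes no count except that of $y$, so
\begin{align}
f_{Q+y}(z)>f_Q(z)\quad&\Longrightarrow\quad y\text{ is the only witness for $z$ in }Q+y,\label{eq:entry}\\
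f_{Q+y}(z)<f_Q(z)\quad&\Longrightarrow\quad y\text{ is the only witness for $z$ in }Q.\label{eq:exit}
\end{align}
Given $X$ and the multiset $S^{-1}$, the point $Y$ is a uniform choice among the $n-1$ points of
$S^{-1}$. Hence
\begin{equation}\label{eq:collision}
\Pr\{Y=X,\ C_X(T)=k\}=\Pr\{Y=X,\ C_X(S)=k+2\}=\frac{k+1}{n-1}\,q_{k+2}.
\end{equation}

\subsection{The effect of the lower-ranked point}

Let $d_y=f_{T+y}-f_T$. Given $T$, write $y\preceq x$ if $C_y(T)<C_x(T)$, or if $C_y(T)=C_x(T)$ and
$p_y\le p_x$. Any two values are comparable. Define the event
\[
H=\bigl\{Y\preceq X,\ C_X(T)\in\{k-1,k\}\bigr\}.
\]

\begin{lemma}[Ranked stability]\label{lem:ranked}
Let $W=X$, or let $W$ be a fixed point of $\cX$. Then
\[
\E\bigl[\abs{d_Y(W)}\,\1_H\bigr]\le\frac{(k+1)\,\omega}{n-1}.
\]
\end{lemma}

\begin{proof}
Consider first the event $H\cap\{d_Y(W)=-1\}$, and condition on $T$ and $X$. By~\eqref{eq:exit}, at most
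one value $y$ has $d_y(W)=-1$, and this value has $C_y(T)=k$. The event requires $Y=y$, and $H$ then
forces $C_X(T)=k$ and $p_y\le p_X$. Its conditional probability is thus at most $p_X\1\{C_X(T)=k\}$,
which is the conditional probability of the event in~\eqref{eq:collision}. So it has probability at most
$(k+1)q_{k+2}/(n-1)$.

Now consider $H\cap\{d_Y(W)=1\}$. By~\eqref{eq:entry}, $Y$ is the only witness for $W$ in $S^{-1}$. Also
$C_X(S^{-1})\in\{k-1,k\}$, since this count equals $C_X(T)$ if $Y\ne X$ and equals $k$ if $Y=X$. Hence
$C_X(S)\in\{k,k+1\}$. Condition on $X$ and the multiset $S^{-1}$, which determine $C_X(S)$ and the
witnesses for $W$ in $S^{-1}$. A sole witness accounts for $k$ of the $n-1$ equally likely choices of
$Y$. So this event has probability at most $k(q_k+q_{k+1})/(n-1)$. Adding the two bounds proves the
lemma.
\end{proof}

\subsection{The centered average}

\begin{lemma}[Centered part]\label{lem:U}
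$n\,\E U^2\le\frac14+4(k+1)\omega$.
\end{lemma}

\begin{proof}
Given $S^{-i}$, the term $A_i$ is a centered Bernoulli variable, so $\E A_i^2\le\frac14$. Put
$a=f_T-Df_T$ and $b_y=d_y-Dd_y$. Then $A_1=a(X)+b_Y(X)$ and $A_2=a(Y)+b_X(Y)$. Since
$\E[A_2\mid T,X]=0$ and $\E[b_Y(X)\mid T,Y]=0$,
\[
\E[A_1A_2]=\E[b_Y(X)A_2]=\E[b_Y(X)\,b_X(Y)].
\]
By~\eqref{eq:entry} and~\eqref{eq:exit}, the function $d_x$ takes values in $\{0,1\}$ if $C_x(T)=k-1$,
takes values in $\{-1,0\}$ if $C_x(T)=k$, and vanishes otherwise. Therefore
$\abs{b_X(Y)}\le\1\{C_X(T)\in\{k-1,k\}\}$. The product $b_Y(X)b_X(Y)$ is symmetric in $X$ and $Y$, and at
least one of $Y\preceq X$ and $X\preceq Y$ holds. So, by Lemma~\ref{lem:ranked},
\[
\E[A_1A_2]\le2\,\E\bigl[\abs{b_Y(X)}\1_H\bigr]
\le2\,\E\bigl[\abs{d_Y(X)}\1_H\bigr]+2\sum_zp_z\,\E\bigl[\abs{d_Y(z)}\1_H\bigr]
\le\frac{4(k+1)\omega}{n-1}.
\]
Finally, $n\,\E U^2=\E A_1^2+(n-1)\E[A_1A_2]$ by exchangeability.
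\end{proof}

\subsection{The shift of the target}

\begin{lemma}[Shift]\label{lem:V}
$n\,\E V^2\le(k+1)\omega$.
\end{lemma}

\begin{proof}
Call position $i$ \emph{pivotal} for $z$ if $f_{S^{-i}}(z)\ne f_S(z)$, and let $M_z$ be the number of such
positions. Then $n\abs V\le\sum_zp_zM_z$. By Jensen's inequality it suffices to show that
$\E M_z^2\le n(k+1)\omega$ for each $z$. Note that $M_z^2$ counts ordered pairs $(i,j)$ of pivotal
positions.

By~\eqref{eq:entry} and~\eqref{eq:exit}, the value at a pivotal position occurs $k$ or $k+1$ times in
$S$. The pairs with $x_i=x_j$, including those with $i=j$, thus contribute at most
$n(k+1)(q_k+q_{k+1})$ in expectation.

Suppose that positions $1$ and $2$ are pivotal and $X\ne Y$. Then $f_S(z)=0$, for otherwise
\eqref{eq:entry} would make each of $X$ and $Y$ the only witness for $z$ in $S$. By~\eqref{eq:exit}, $X$
is the only witness in $T+Y$ and $Y$ is the only witness in $T+X$. Hence the witnesses for $z$ in $T$
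are exactly $X$ and $Y$. Given $T$, this is impossible unless there are exactly two witnesses $u$ and
$w$, and then it has probability
\[
2p_up_w\le p_u^2+p_w^2\le\Pr\{Y=X,\ C_X(T)=k\mid T\}.
\]
By~\eqref{eq:collision} and exchangeability, the pairs with $x_i\ne x_j$ contribute at most
$n(k+1)q_{k+2}$ in expectation.
\end{proof}

\subsection{Completion of the proof}

Lemmas~\ref{lem:U} and~\ref{lem:V} and the triangle inequality in $L^2$ give the first inequality
in~\eqref{eq:main}, and $(s+t)^2\le2s^2+2t^2$ gives the second. Now use $\omega\le1$. Since
$\frac14+4(k+1)\le6k+\frac94$ and $k+1\le2k+2$, the middle expression in~\eqref{eq:main} is at most
$B_{n,k}$. Since $k+1\le2k$, the last one is at most $41k/(2n)$.\qed

\begin{remark}[An observable bound]
The number $\omega$ is the expected fraction of sample points whose value occurs $k$, $k+1$ or $k+2$
times. The right side of~\eqref{eq:main} therefore has an unbiased estimate that does not involve $N$,
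as does the bound in Remark~2 of \citet{yi2026}.
\end{remark}

\section{Sharp frequency dependence}\label{sec:sharp}

Put $v=k(n-k)/n$, so that $g=g(n,k)=(k/n)/\sqrt{1+v}$. For integers $0<j<m$, let $\beta(m,j)$ be the
maximum over $p$ of $\Pr\{\Bin(m,p)=j\}$, which is attained at $p=j/m$, and let $\sigma^2=j(m-j)/m$.
Stirling's formula in the form of \citet{robbins1955} states that $t!=\sqrt{2\pi t}\,(t/e)^te^{r_t}$
with $1/(12t+1)<r_t<1/(12t)$ for all integers $t\ge1$. It gives
$\beta(m,j)=e^{r_m-r_j-r_{m-j}}/(\sqrt{2\pi}\,\sigma)$. The exponent lies between $-1/6$ and $0$, and
$e^{1/6}\sqrt{2\pi}<3$, so
\begin{equation}\label{eq:stirling}
\frac1{3\sigma}\le\beta(m,j)\le\frac1{\sqrt{2\pi}\,\sigma}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}, upper bound]
If $n=1$ then $g=1$ and there is nothing to prove, so let $n\ge2$. We claim that
$\omega\le2/\sqrt{1+v}$. This is clear if $v\le3$. If $v>3$, then $k\ge4$ and $n-k\ge4$, so
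$j(n-1-j)\ge k(n-k)/2$ for each $j\in\{k-1,k,k+1\}$. For these $j$, \eqref{eq:stirling} gives
\[
q_{j+1}=\sum_xp_x\Pr\{\Bin(n-1,p_x)=j\}\le\beta(n-1,j)\le\frac1{\sqrt{\pi v}}.
\]
Thus $\omega\le3/\sqrt{\pi v}\le2/\sqrt{1+v}$, as claimed. Since $k+1\le2k$ and
$g\ge k/(n\sqrt{1+k})\ge1/(2n)$, inequality~\eqref{eq:main} yields $R_{n,k}(D,N)\le g+40g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}, lower bound]
Take $N=N_{\mathrm{id}}$. If $k=n$, a point mass has $\phat=0$ and $\theta=1$, so its risk is $1=g$. Let
$k<n$ and $\nu=\lceil n/(3k)\rceil$. Then $\nu k\ge n/3>(\nu-1)k$. If $\nu\ge2$ then $n>3k$, and so
$\nu k<n$ in all cases. Let $D$ have $\nu$ atoms of mass $k/n$, with counts $C_1,\dots,C_\nu$ in $S$, and
spread the remaining mass evenly over $L$ other points.

Here $n\phat$ is $k+1$ times the number of values seen $k+1$ times. With probability at least $1-n^2/L$,
none of the other points is drawn twice, and then they add nothing to $\phat$ and at most $n/L$ to
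$\theta$. The error is bounded and the law of $(C_1,\dots,C_\nu)$ does not depend on $L$. Hence, as
$L\to\infty$,
\[
R_{n,k}(D,N_{\mathrm{id}})\longrightarrow\frac1{n^2}\,\E\Bigl(\sum_{i=1}^\nu\varepsilon_i\Bigr)^2,\qquad
\varepsilon_i=(k+1)\1\{C_i=k+1\}-k\1\{C_i=k\}.
\]
For $m\ge k$ and $p<1$ we have
\begin{equation}\label{eq:ratio}
(k+1)\Pr\{\Bin(m,p)=k+1\}=\frac{(m-k)p}{1-p}\,\Pr\{\Bin(m,p)=k\}.
\end{equation}
Put $\beta=\beta(n,k)=\Pr\{C_i=k\}$. Then~\eqref{eq:ratio} gives $(k+1)\Pr\{C_i=k+1\}=k\beta$, so
$\E\varepsilon_i^2=k(2k+1)\beta$. If $\nu\ge2$, then given $C_2=c$ the count $C_1$ is
$\Bin(n-c,k/(n-k))$, and~\eqref{eq:ratio} gives
\[
\E[\varepsilon_1\mid C_2=c]=\frac{k(k-c)}{n-2k}\,\Pr\{C_1=k\mid C_2=c\}\qquad(c=k,\ k+1).
\]
This vanishes for $c=k$ and is at least $-k/(n-2k)$ for $c=k+1$. Thus
$\E[\varepsilon_1\varepsilon_2]\ge-k^2\beta/(n-2k)$. As $(\nu-1)k<n/3<n-2k$, we get
$(\nu-1)\E[\varepsilon_1\varepsilon_2]\ge-k\beta$. For every $\nu\ge1$, therefore, \eqref{eq:stirling} gives
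\[
\frac1{n^2}\,\E\Bigl(\sum_{i=1}^\nu\varepsilon_i\Bigr)^2\ge\frac{2\nu k^2\beta}{n^2}\ge\frac{2k\beta}{3n}
\ge\frac{2k}{9n\sqrt v}\ge\frac29\,g .
\]
This proves the lower bound. The last assertion of the theorem holds because $k/2\le v\le k$ when
$k\le n/2$.
\end{proof}

\section{Related work and discussion}\label{sec:related}

The closest work is \citet{yi2026}, whose proofs are the only earlier ones we know for these two
theorems. We take from it the decomposition $U+V$, the formula for $\E[A_1A_2]$, and the observation that
coverage changes only through a sole witness. The exchangeability step in Lemma~\ref{lem:ranked} is a
conditional form of Yi's Lemma~2. Our Lemma~\ref{lem:V} rests on the two-witness inequality from Yi's
Lemma~5; conditioning on $T$ replaces the exact shift formula and the multinomial switching used there.
The estimate~\eqref{eq:stirling} is standard and appears in the proof of Yi's Lemma~7. Atoms of mass
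$k/n$ together with many light points are also Yi's construction. Taking only $\lceil n/(3k)\rceil$ such
atoms merges the two cases treated in that paper.

The main difference is the covariance bound. Yi splits $d_y$ into an entry part and an exit part and
expands the resulting bilinear form, once for each theorem. For the sharp order (Lemma~6 there), the
exit term is handled by a convexity argument over the loops and two-cycles of the map that sends a point
to its sole witness, and four further terms involving entries are counted separately. The ranking
replaces both expansions by Lemma~\ref{lem:ranked}. Charging a symmetric pair to its higher-ranked
member is a familiar counting device, and we claim only its use here. Lemma~\ref{lem:ranked} is
consistent with Theorem~2 of \citet{yi2026}, which shows that the unrestricted coefficient $\gamma$ can
be of order $(\log n)/n$ for fixed $k$. The lemma bounds the same kind of one-point effect, but only on
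the event $H$, and that is all the covariance requires.

Analyzing a leave-one-out estimate through pairs of deleted points goes back to \citet{rogers1978} and
\citet{devroye1979}. \citet{maurer2022} presents a variance bound of this kind, attributed to Chatterjee,
for the mass outside the balls around all sample points. The neighborhood problem studied here is due to
\citet{feldman2026}. For identity neighborhoods, \citet{mcallester2000} give high-probability guarantees
for Good--Turing estimators, and \citet{painsky2022} obtains mean squared error $O(\sqrt k/n)$ for
$0<2k<n$.

\paragraph{Open problems.}
The constants in Theorem~\ref{thm:sharp} are still far apart, and we do not know whether overlapping
neighborhoods raise the leading constant when $k\to\infty$ and $k/n\to0$. \citet{yi2026} asks for tail
bounds beyond Markov's inequality and for the minimax rate when $2\le k\le n-1$; neither question is
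settled here. For the first, one could try ranking more than two points in order to control higher
moments.

\end{document}
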